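\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\RW}{\mathrm{RW}}
\begin{document}
\title{An Attracting Heteroclinic Cycle among Four Transverse Modes of a Class B Laser}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We prove that the Maxwell--Bloch equations of a cylindrically symmetric class B laser, such as the $CO_2$ laser, can have a robust and asymptotically stable heteroclinic cycle among four supercritical transverse modes. The result holds for the partial differential equations without truncation, and the gain medium is the only nonlinear element. Four is the least possible number of modes. We also show that a known five mode criterion fails for a Gaussian pump but can be met with a doughnut pump.

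\section{Introduction}

A laser with a few active transverse modes allows pattern dynamics to be studied directly from the physical equations. One regime of interest is alternation, in which the cavity holds a pattern for a long time and then replaces it by another. It was observed in a photorefractive oscillator \cite{arecchi} and attributed to a nearby heteroclinic cycle \cite{abmg}. That explanation needs one mode to bifurcate subcritically.

L\'opez-Ruiz and Boccaletti \cite{lb} asked whether such cycles can occur in a $CO_2$ laser, whose modes are all supercritical. Working with cubic amplitude equations, they excluded cycles among the angular momenta $0,\pm1$ and among $\pm1,\pm2$. For $0,\pm1,\pm2$ they obtained a criterion $M>1$, which their numerical calculations never met. They concluded that at least five modes are needed, and that the nonlinear coupling has to be altered, for instance by an intracavity nonlinear device.

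Related cycles are known in other settings. Melbourne, Chossat and Golubitsky \cite{mcg} found cycles of periodic solutions in truncated $O(2)$ Hopf--Hopf normal forms, where the coefficients can be chosen freely. In lasers, the beating of two modes makes the inversion pulsate \cite{lamb}, and this can make their mutual saturation asymmetric \cite{bogatov}. Regular switching among longitudinal modes of semiconductor lasers has been traced to four-wave mixing of this kind \cite{yacomotti}. Heteroclinic switching has recently been reported in models of actively mode-locked lasers \cite{koch}. We know of no proof of an attracting cycle between transverse modes in the Maxwell--Bloch equations.

Here we give such a proof. Four modes suffice, and only linear properties of the cavity and the pump level are adjusted. The obstruction in \cite{lb} is that, at cubic order, a mode acts equally on two modes of opposite angular momenta. We show that this equality is broken both by diffusion of the inversion and, in the absence of diffusion, by the terms of fifth order. In either case an attracting cycle can be made to appear.

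Section 2 recalls robust cycles and gives the stability test that we need. Section 3 presents the laser model and its centre manifold. Section 4 treats three, four and five modes in turn, and section 5 discusses the results.

\section{Heteroclinic Cycles Forced by Symmetry}

The symmetry group is $\Gamma=O(2)\times S^1$. On the amplitude $z_n$ of a mode of angular momentum $n$, rotations and phase shifts act by $z_n\mapsto e^{i(n\varphi+\psi)}z_n$, and a reflection acts by $z_n\leftrightarrow z_{-n}$. The fixed-point subspace of any subgroup is invariant under the flow.

A {\em heteroclinic cycle} consists of nonzero flow-invariant group orbits $\xi_1,\dots,\xi_m$, called nodes, and trajectories from $\xi_j$ to $\xi_{j+1}$, with $\xi_{m+1}=\xi_1$. It is {\em robust} if each connection lies in a fixed-point subspace $\Pi_j$ within which $\xi_{j+1}$ is a sink. Such connections between hyperbolic nodes survive small equivariant perturbations \cite{mcg,km}.

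Our nodes will be rotating waves $\RW_n$, that is, invariant circles on the $z_n$ axis, in the space $\mathbb C^4$ of the modes $n=\pm4,\pm7$. The cycle will be
\begin{equation}\label{cycle}
\RW_4\to\RW_7\to\RW_{-4}\to\RW_{-7}\to\RW_4 .
\end{equation}
The plane $\Pi^+$ of $(z_4,z_7)$ is a fixed-point subspace, since it is singled out by $n\equiv4 \pmod 3$. So is the plane $\Pi^-$ of $(z_{-4},z_7)$, singled out by $n\equiv7\pmod{11}$. The other two planes are their reflections.

The circle group that fixes $\RW_n$ acts on $z_m$ with weight $m-n$. The absolute values of these weights are $3,8,11$ for $n=\pm4$ and $3,11,14$ for $n=\pm7$. They are distinct and nonzero, so the linearization at a node multiplies each of the other three amplitudes by a complex number. At the $j$th node of (\ref{cycle}), let $e_j$, $-c_j$ and $-t_j$ be the real parts of these numbers for the next, the previous and the opposite mode.

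The following test is a case of the criterion of Krupa and Melbourne \cite{km}. We include the short proof.

\begin{lemma}\label{stab}
Suppose that each node of (\ref{cycle}) attracts exponentially within its axis. Suppose also that, in the plane of each connection, the unstable manifold of the first node tends to the second. If $e_j>0$, $t_j\ge c_j>0$ and $\prod c_j>\prod e_j$, then the union of the nodes and their unstable manifolds is asymptotically stable.
\end{lemma}

\begin{proof}
Near $\xi_j$, call $x,y,v$ the amplitudes of the next, previous and opposite modes. The planes $\Pi_{j-1}=\{x=v=0\}$ and $\Pi_j=\{y=v=0\}$ are invariant. Hence, given $b>0$, in a small neighbourhood of $\xi_j$ we have
\[
\frac{d}{dt}|(y,v)|\le-(c_j-b)|(y,v)|,\qquad \frac{d}{dt}|(x,v)|\le(e_j+b)|(x,v)| .
\]
Take a box in this neighbourhood given by $|x|\le h$, $|(y,v)|\le h$ and a radial interval much wider than $h$. Trajectories can leave it only through $|x|=h$, and those that never leave tend to $\xi_j$.

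A trajectory entering at distance $r$ from $\Pi_{j-1}$ stays for a time at least $\log(h/r)/(e_j+b)$. It therefore leaves at distance $O(r^{(c_j-b)/(e_j+b)})$ from $\Pi_j$. The exit face meets $\Pi_j$ in a compact subset of the basin of $\xi_{j+1}$. So, for small $r$, the next box is reached in bounded time, and the distance from $\Pi_j$ grows by a bounded factor on the way.

After one turn $r$ is replaced by $O(r^\beta)$, where $\beta=\prod(c_j-b)/(e_j+b)>1$ for small $b$. Thus small values of $r$ decrease to zero. As $r\to0$ the time spent in each box diverges, so the exit points approach the unstable manifolds. Trajectories that start near the cycle therefore stay near it and converge to it.
\end{proof}

\section{The System}

We use the two-level Maxwell--Bloch equations in the uniform field limit, with time in units of the polarization decay time:
\begin{equation}\label{mb}
\begin{aligned}
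\partial_tE&=-{\cal C}E+\langle fP\rangle,\\
\partial_tP&=-P+f\,(K+N)E,\\
\partial_tN&=-\gamma\left[N-d\nabla^2N+f\re(\bar EP)\right].
\end{aligned}
\end{equation}
Here $E(r,\theta,t)$ is the field, $P$ the polarization, $K>0$ a uniform pump and $K+N$ the inversion. The constant $d\ge0$ measures transverse diffusion. Class B means $\gamma\ll1$.

The atomic variables also depend on the longitudinal phase $\zeta\in\mathbb R/2\pi\mathbb Z$, and $\langle\cdot\rangle$ is the average over $\zeta$. We take $f=\sqrt2\sin\zeta$ for a Fabry--Perot cavity and $f=1$ for a ring. For $f=1$, $d=0$ this is the model of Chillingworth, D'Alessandro and Papoff \cite{cdp}.

The linear cavity operator $\cal C$ is diagonal in the orthonormal Gauss--Laguerre modes $u_{p,n}$, and has the equally spaced frequencies of a spherical resonator:
\[
{\cal C}u_{p,n}=(\kappa_{p,n}+i\omega_{p,n})u_{p,n},\qquad
\omega_{p,n}=\Omega+\Delta\,(2p+|n|),\qquad \kappa_{p,n}=\kappa_{p,-n}>0 .
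\]
The equations are $\Gamma$-equivariant. We drop the index $p$ when $p=0$, so that $u_n=r^{|n|}e^{-r^2/2}e^{in\theta}/\sqrt{\pi|n|!}$, and we write $(u,v)=\int\bar uv$.

Let $\cal H$ be the domain of $-\nabla^2+r^2$, that is, the functions $u\in H^2(\mathbb R^2)$ with $r^2u\in L^2$. The modes are orthogonal in its graph norm. The phase space is given by $E\in\cal H$, $P\in H^1(S^1;{\cal H})$ and real $N\in H^1(S^1;H^2)$. On it the nonlinear terms of (\ref{mb}) are a bounded quadratic map.

Linearize at $E=P=N=0$. Then $N$ decays at rate at least $\gamma$, and $P-f\langle fP\rangle$ decays at rate $1$. The components $(e,\varpi)$ of $(E,\langle fP\rangle)$ along each mode form a $2\times2$ block, whose eigenvalues $s$ satisfy
\begin{equation}\label{disp}
\kappa_{p,n}+i\omega_{p,n}=K\chi-s,\qquad \chi=\frac1{1+s}.
\end{equation}
Their sum has real part $-1-\kappa_{p,n}$, so at most one of them is near the imaginary axis. We call it the slow eigenvalue. Moreover,
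\[
\tfrac12\tfrac{d}{dt}\left(K|e|^2+|\varpi|^2\right)\le-K\kappa_{p,n}|e|^2+2K|e||\varpi|-|\varpi|^2 .
\]
Hence the blocks whose losses exceed $K$ by a fixed amount decay at a uniform exponential rate, whatever their frequencies.

We use the centre manifold theorem in the following form \cite{chowlu,vi,hi}. Consider a semilinear equation in a Hilbert space with a smooth nonlinearity, whose linear part generates a strongly continuous semigroup. Suppose that finitely many {\em active} eigenvalues are sufficiently close to the imaginary axis and that the semigroup decays exponentially on the complementary subspace. Then, for each $k$, there is a local invariant $C^k$ graph over the active eigenspace, invariant under the unitary symmetries of the equation. Its size and its $C^k$ bounds depend only on $k$ and on the bounds for the semigroup, the projections and the nonlinearity. It contains all solutions that are small for all times, and it attracts with asymptotic phase. In particular, a small compact invariant set that is asymptotically stable on the graph is asymptotically stable in the whole space. We take $k=10$.

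For a mode with slow eigenvalue $s_n$, the eigenvector is $(E,P)=(1,K\chi_nf)u_n$. The corresponding coordinate $z_n=(u_n,E+\chi_n\langle fP\rangle)/(1+K\chi_n^2)$ obeys exactly
\begin{equation}\label{exact}
\dot z_n=s_nz_n+\frac{\chi_n}{1+K\chi_n^2}\,\bigl(u_n,\langle f^2N\rangle E\bigr).
\end{equation}
By phase symmetry, the Taylor series of $E$ and $P$ on the centre manifold contain only odd degrees, and that of $N$ only even degrees. Denote the terms of degree $k$ by $E_k,P_k,N_k$. The third equation of (\ref{mb}) gives
\[
N_2=-Kf^2\sum_{j,k}\frac{\chi_j+\bar\chi_k}{2}\,R_{jk}(u_j\bar u_k)\,z_j\bar z_k,\qquad
R_{jk}=\Bigl(1-d\nabla^2+\frac{s_j+\bar s_k}{\gamma}\Bigr)^{-1}.
\]
Therefore, in agreement with \cite{cdp} when $f=1$ and $d=0$,
\begin{gather}
\dot z_n=s_nz_n-\sum_{j,k,m}M_{njkm}\,z_j\bar z_kz_m+O(|z|^5),\label{cubic}\\
M_{njkm}=\langle f^4\rangle\,\frac{K\chi_n}{1+K\chi_n^2}\;\frac{\chi_j+\bar\chi_k}{2}\;\bigl(u_n\bar u_m,\,R_{jk}(u_j\bar u_k)\bigr).\label{M}
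\end{gather}
These formulas hold equally for modes with $p>0$.

A mode of loss $\kappa$ is at threshold, with $s=-i\nu$, when $K=\kappa(1+\nu^2)$. If all the indices in (\ref{M}) have this eigenvalue, the factor in front of the scalar product is
\begin{equation}\label{w}
\frac{\langle f^4\rangle\,\kappa}{1+\kappa-i\nu(1-\kappa)}=Cw,\qquad C>0,\quad w=1+i\alpha,\quad \alpha=\nu\,\frac{1-\kappa}{1+\kappa}.
\end{equation}
Since $C>0$, every mode bifurcates supercritically.

\section{Solutions of the Amplitude Equations}

We first show that three active modes cannot support a robust cycle. We then construct one with four modes. Finally we return to the five mode criterion of \cite{lb}.

\subsection{Three Mode Interaction}

The next statement extends the three mode result of \cite{lb} to the untruncated equations and to any choice of modes.

\begin{proposition}\label{three}
Suppose that at most three modes are at threshold and that the others are uniformly damped. Then, for nearby parameters, (\ref{mb}) has no robust heteroclinic cycle near the trivial solution.
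\end{proposition}

\begin{proof}
Such a cycle would lie on the centre manifold. Consider a node, with incoming subspace $\Pi_{j-1}$ and outgoing subspace $\Pi_j$. After conjugation we may assume that they share a point of the node. The node is a sink in $\Pi_{j-1}$, so $\Pi_j\not\subset\Pi_{j-1}$. Hence none of these subspaces is the whole space, and none is a complex line. So there are exactly three modes, and all the $\Pi_j$ are complex planes.

If all three modes have $n=0$, then $\Gamma$ acts by scalars and there are no such planes. The modes are therefore $0,\pm l$. The fixed-point planes are $\Pi=\{z_0=0\}$ and the planes $\Lambda_\varphi=\{z_{-l}=e^{i\varphi}z_l\}$.

Two distinct planes $\Lambda_\varphi$ meet along the $z_0$ axis. A node on this axis is fixed by the rotations, which permute the $\Lambda_\varphi$ transitively. It cannot be a sink in one of them and have an outgoing connection in another. Thus every node is a standing wave in some $\Pi\cap\Lambda_\varphi$, and some node is a sink in $\Pi$.

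On $\Pi$, rotations and phase shifts move the two phases independently. Together with the reflection and (\ref{cubic}), this gives
\begin{equation}\label{opp}
\frac{d}{dt}\log\frac{|z_l|^2}{|z_{-l}|^2}=2\bigl(A'+O(|z|^2)\bigr)\bigl(|z_l|^2-|z_{-l}|^2\bigr),\qquad A'=\re M_{l,l,-l,-l}.
\end{equation}
At threshold $R_{l,-l}$ is a positive operator, so $A'>0$ by (\ref{w}). No small standing wave is a sink in $\Pi$, which is a contradiction.
\end{proof}

\subsection{Four Mode Interaction}

\begin{theorem}\label{main}
Let $0<\kappa\le1/2$. There is $\gamma_0>0$, and for each $\gamma\in(0,\gamma_0)$ there is $d_0>0$, with the following property. For every $d\in[0,d_0)$ and every sufficiently small $\varepsilon>0$, the pump $K$, the frequencies $\Omega,\Delta$ and the losses can be chosen so that:
\begin{enumerate}
\item[(i)] the only unstable modes of the trivial solution are $u_{\pm4}$ and $u_{\pm7}$, with growth rates of order $\varepsilon$ and losses $\kappa+O(\gamma+\varepsilon)$;
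\item[(ii)] the equations (\ref{mb}) have the robust heteroclinic cycle (\ref{cycle}), and it is asymptotically stable in the whole phase space.
\end{enumerate}
\end{theorem}

The rest of this subsection is the proof.

\paragraph{The cavity.}
We take $\nu,\lambda_4,\lambda_7$ as parameters, set $K=\kappa(1+\nu^2)$ and prescribe the slow eigenvalues
\[
s_{\pm4}=\lambda_4-i\nu,\qquad s_{\pm7}=\lambda_7-i(\nu+\gamma).
\]
By (\ref{disp}) this fixes $\kappa_4,\kappa_7,\omega_4,\omega_7$, and hence $\Omega$ and $\Delta$. The parameter $\nu$ will be close to the value $\nu_*$ at which, in (\ref{w}),
\begin{equation}\label{alpha}
\alpha=\alpha_0\ \text{ if } d>0,\qquad \alpha=-\alpha_0\ \text{ if } d=0,\qquad\text{where } \alpha_0^2=\tfrac{29}{165},\ \alpha_0>0 .
\end{equation}
Then $\nu_*^2\le9\alpha_0^2<1.6$, so $K<2.6\,\kappa$.

If $d>0$, all the other losses are arbitrary fixed numbers not smaller than $3\kappa$. If $d=0$ we do the same, except for $u_{\pm1}$ and $u_{\pm10}$. Their losses are chosen so that their slow eigenvalues have real part $-\gamma^3$; we check below that this is possible.

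For fixed $\gamma$ and $d$, and small $\lambda_4,\lambda_7$, there are thus four active modes. The centre manifold bounds are uniform in $\nu,\lambda_4,\lambda_7$. Its Taylor coefficients are continuous in these parameters, because they are built from resolvents of the blocks, which are continuous and uniformly bounded.

\paragraph{The invariant planes.}
On $\Pi^\pm$ the group moves the two phases independently. So $I=|z_{\pm4}|^2$ and $J=|z_7|^2$ obey closed equations, with no normal form assumption:
\begin{equation}\label{plane}
\begin{aligned}
\dot I&=2IF_4^\pm,& F_4^\pm&=\lambda_4-A_{44}I-A_{47}^\pm J+Q_4^\pm(I,J)+O((I+J)^3),\\
\dot J&=2JF_7^\pm,& F_7^\pm&=\lambda_7-A_{74}^\pm I-A_{77}J+Q_7^\pm(I,J)+O((I+J)^3).
\end{aligned}
\end{equation}
The $Q$'s are quadratic forms, and the remainders may be differentiated. By (\ref{cubic}), $A_{nn}=\re M_{nnnn}$, and the coefficient with which mode $m$ saturates mode $n$ is $\re(M_{nmmn}+M_{nnmm})$.

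If $d=0$, formula (\ref{M}) gives $A^+=A^-$. The cubic flows on $\Pi^+$ and $\Pi^-$ then coincide, and cannot run in opposite directions as (\ref{cycle}) requires. This is the obstruction found in \cite{lb}. We shall tune the laser so that the cubic flow has a segment of equilibria, along which the small difference between the planes decides the direction.

Put $G_{nm}=\int|u_n|^2|u_m|^2$. From $\int r^{2k}e^{-2r^2}=\pi k!/2^{k+1}$ we get
\[
2\pi G_{44}=\frac{70}{2^8},\qquad 2\pi G_{47}=\frac{330}{2^{11}},\qquad 2\pi G_{77}=\frac{3432}{2^{14}},\qquad \frac{G_{47}^2}{G_{44}G_{77}}=\frac{165}{364}.
\]
When $\lambda_4=\lambda_7=d=0$ we have $R_{74}=H_+$ and $R_{47}=H_-$, where $H_\pm=(1\pm i)/2$. As $\gamma\to0$, (\ref{M}) and (\ref{w}) then give
\begin{equation}\label{A}
A_{nn}\to CG_{nn},\qquad A_{47}\to CG_{47}\frac{3+\alpha}2,\qquad A_{74}\to CG_{47}\frac{3-\alpha}2 .
\end{equation}
Define
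\[
\rho=A_{74}^+/A_{44},\qquad \delta=\rho A_{47}^+-A_{77}.
\]
In the limit (\ref{A}),
\[
\delta=CG_{77}\Bigl(\frac{165}{364}\cdot\frac{9-\alpha^2}4-1\Bigr),
\]
which has simple zeros at $\alpha=\pm\alpha_0$. At $\lambda_4=\lambda_7=d=0$ the coefficients are smooth in $(\nu,\gamma)$ up to $\gamma=0$. So for small $\gamma$ the function $\delta$ has a simple zero $\nu_\gamma=\nu_*+O(\gamma)$. We call $\lambda_4=\lambda_7=d=0$, $\nu=\nu_\gamma$ the {\em base point}.

\paragraph{Reduction to a sign condition.}
Fix a small $\gamma$. Put $\mu=d$ if $d>0$, and $\mu=\varepsilon$ if $d=0$. Given two numbers $\eta_1,\eta_2$, we impose
\begin{equation}\label{tune}
\lambda_4=\varepsilon,\qquad \lambda_7=\rho\varepsilon+\varepsilon\mu\eta_1,\qquad \delta=\mu\eta_2 .
\end{equation}
The coefficients (\ref{M}) are $C^1$ in $\lambda_4,\lambda_7,\nu$ and $d\ge0$, and $\partial_\nu\delta\neq0$. By the implicit function theorem, (\ref{tune}) can be solved for $\lambda_7$ and $\nu$ near the base point when $\varepsilon$ and $d$ are small. This gives (i).

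Write $I=\varepsilon X$, $J=\varepsilon Y$ and $V=A_{44}X+A_{47}Y$, with the coefficients of $V$ taken at the base point. Uniformly for bounded $X,Y$,
\begin{gather}
F_4^\pm=\varepsilon\,(1-V+o(1)),\qquad F_7^\pm=\rho\varepsilon\,(1-V+o(1)),\label{fast}\\
W^\pm:=F_7^\pm-\rho F_4^\pm=\varepsilon\mu\,\bigl(\eta_1+\eta_2Y+q^\pm(X,Y)+o(1)\bigr).\label{slow}
\end{gather}
Here $o(1)$ refers to $\varepsilon\to0$, followed by $d\to0$ in the diffusive case. The functions $q^\pm$, whose coefficients are evaluated at the base point, are
\begin{align}
d>0:&\quad q^+=0,\qquad q^-=-X\,\partial_d(A_{74}^--A_{74}^+)+\rho Y\,\partial_d(A_{47}^--A_{47}^+),\label{qd}\\
d=0:&\quad q^\pm=Q_7^\pm-\rho\,Q_4^\pm .\label{q0}
\end{align}

Let $S$ be the segment $V=1$, $X,Y\ge0$. Call $S_4$ its end with $Y=0$, and $S_7$ its end with $X=0$. The affine function $\ell=\eta_1+\eta_2Y$ can be given any values at these ends. Put $h^\pm=\ell+q^\pm$. We claim that (ii) holds if $\ell$ can be chosen so that
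\begin{equation}\label{sign}
h^+>0>h^-\ \text{ on } S,\qquad |h^-(S_4)|\,h^+(S_7)>h^+(S_4)\,|h^-(S_7)| .
\end{equation}

To see this, take a strip $|V-1|\le b$, $X,Y\ge0$, so thin that $h^\pm$ keep their signs in it. By (\ref{fast}),
\[
\dot V=2\varepsilon\bigl[(A_{44}X+\rho A_{47}Y)(1-V)+o(1)\bigr],
\]
so the strip is positively invariant. On each axis it contains exactly one equilibrium, which attracts exponentially along the axis. These equilibria are the rotating waves. Off the axes,
\[
\frac{d}{dt}\log\frac{J}{I^\rho}=2W^\pm .
\]
In $\Pi^+$ the right side has a positive lower bound on the strip. Hence $I\to0$, and every trajectory in the strip with $J>0$ tends to $\RW_7$. In $\Pi^-$ it has a negative upper bound, and every trajectory in the strip with $I>0$ tends to $\RW_{-4}$. This gives the first two connections of (\ref{cycle}), and reflection gives the other two.

At $\RW_{\pm4}$ we have $F_4=0$, and at $\RW_{\pm7}$ we have $F_7=0$. By (\ref{slow}), the rates of section 2 are therefore $\varepsilon\mu(1+o(1))$ times
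\[
e_1:\ h^+(S_4),\qquad c_1:\ |h^-(S_4)|,\qquad e_2:\ |h^-(S_7)|/\rho,\qquad c_2:\ h^+(S_7)/\rho,
\]
and they repeat at the other two nodes. So each connection ends in a hyperbolic sink of its plane, and $\prod c_j>\prod e_j$ by (\ref{sign}). By (\ref{opp}), the rates $t_j$ are at least a positive constant times $\varepsilon$, while $c_j=O(\varepsilon\mu)$. Lemma \ref{stab} and the centre manifold theorem now give (ii).

It remains to verify (\ref{sign}) in the two cases.

\paragraph{The case $d>0$.}
The planes differ only in the terms $M_{nnmm}$, which involve the gratings $\psi^\pm=u_{\pm4}\bar u_7$ and their conjugates. These gratings have the same modulus, and angular indices $-3$ and $-11$. Hence
\[
D:=\|\nabla\psi^-\|^2-\|\nabla\psi^+\|^2=(11^2-3^2)\int\frac{|\psi^+|^2}{r^2}>0 .
\]
At the base point $\partial_dR_{74}=H_+^2\nabla^2$ and $\partial_dR_{47}=H_-^2\nabla^2$, with $H_\pm^2=\pm i/2$. So
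\begin{align*}
\partial_d(A_{74}^--A_{74}^+)&=-CD\re(wH_+^2)+O(\gamma)=\tfrac12CD\alpha+O(\gamma),\\
\partial_d(A_{47}^--A_{47}^+)&=-CD\re(wH_-^2)+O(\gamma)=-\tfrac12CD\alpha+O(\gamma).
\end{align*}
By (\ref{qd}) and (\ref{alpha}), $q^-=-\frac12CD\alpha_0(X+\rho Y)+O(\gamma)$, which is negative on $S$ for small $\gamma$. Choose
\[
\ell(S_4)=\tfrac13|q^-(S_4)|,\qquad \ell(S_7)=\tfrac23|q^-(S_7)| .
\]
The functions $h^\pm$ are affine and have the required signs at both ends of $S$. The two products in (\ref{sign}) are in the ratio $4:1$. So (\ref{sign}) holds.

\paragraph{The case $d=0$.}
We need the forms $Q$ at the base point, to leading order in $\gamma$. The dominant terms come from the damped modes $u_1$ and $u_{10}$, which are driven by $z_4^2\bar z_7$ and $z_7^2\bar z_4$. These monomials oscillate at the frequencies $\nu_1=\nu-\gamma$ and $\nu_{10}=\nu+2\gamma$.

By (\ref{disp}), a threshold eigenvalue $-iy$ corresponds to the cavity frequency $\Phi(y)=y+Ky/(1+y^2)$. We have
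\[
\Phi'(\nu)=1+\kappa\,\frac{1-\nu^2}{1+\nu^2}>0,\qquad \Phi''(\nu)=\frac{2K\nu(\nu^2-3)}{(1+\nu^2)^3}>0,
\]
the latter because $-\sqrt3<\nu<0$. Put $\tau=\Phi''(\nu)/\Phi'(\nu)>0$. The cavity frequencies are equally spaced, so $\omega_1=2\omega_4-\omega_7$ and $\omega_{10}=2\omega_7-\omega_4$. Taylor's formula gives
\[
\omega_n=\Phi(\nu_n)-\gamma^2\Phi''(\nu)+O(\gamma^3),\qquad n=1,10 .
\]
Since $\Phi'>0$, the imaginary part of (\ref{disp}) has a solution $s_n$ near $-i\nu_n$ with $\re s_n=-\gamma^3$. The real part of (\ref{disp}) then defines the loss $\kappa_n=\kappa+O(\gamma)$. This solution satisfies
\begin{equation}\label{sigma}
\sigma_n:=-i\nu_n-s_n=-i\tau\gamma^2+O(\gamma^3),\qquad n=1,10 .
\end{equation}

By (\ref{exact}), the quintic terms of $\dot z_n$ are a projection of $N_2E_3+N_4E_1$. We have $N_2=O(1)$ as $\gamma\to0$. Each coefficient of $(E_3,P_3)$ is obtained from the corresponding coefficient of $(0,fN_2E_1)$ by removing the active components and applying the resolvent of the linear $(E,P)$ system at the frequency of the monomial. This resolvent is $O(1)$, except on the slow eigenvectors of $u_{\pm1}$ and $u_{\pm10}$.

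On $\Pi^-$ the cubic monomials have angular momenta $-15,-4,7,18$, so these eigenvectors are not excited. On $\Pi^+$, equation (\ref{exact}) for $n=1,10$ gives their amplitudes at third order:
\begin{equation}\label{idler}
z_1=-\frac{CwG_1H_-+O(\gamma)}{\sigma_1}\,z_4^2\bar z_7,\qquad
z_{10}=-\frac{CwG_{10}H_++O(\gamma)}{\sigma_{10}}\,z_7^2\bar z_4 .
\end{equation}
Here $G_1=\int\bar u_1u_4^2\bar u_7$ and $G_{10}=\int\bar u_{10}u_7^2\bar u_4$ are positive, with
\[
G_1^2=\frac{(4!)^2}{1!\,7!}G_{44}^2=\frac4{35}G_{44}^2,\qquad
G_{10}^2=\frac{(7!)^2}{4!\,10!}G_{77}^2=\frac7{24}G_{77}^2 .
\]

Next, each monomial in $N_4$ has a frequency $k\gamma$ with $k$ an integer. Its coefficient is $(1-ik)^{-1}$ times the corresponding coefficient of
\[
-f\re(\bar E_1P_3+\bar E_3P_1)-\gamma^{-1}N_2',
\]
where $N_2'=O(1)$ is the derivative of $N_2$ along the cubic part of (\ref{cubic}).

It follows that all quintic terms not involving (\ref{idler}) have coefficients $O(\gamma^{-1})$. In particular,
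\begin{equation}\label{qminus}
q^-=O(\gamma^{-1})\quad\text{on } S .
\end{equation}
The terms that involve (\ref{idler}) have the form of the cubic terms in (\ref{cubic}), with $R_{jk}=H_\pm$ when $|j|-|k|=\pm3$. Up to coefficients $O(\gamma^{-1})$, they are
\begin{align*}
\text{in }\dot z_4:&\quad -Cw\bigl[G_1(H_++H_-)\,z_1\bar z_4z_7+G_{10}H_-\,z_7^2\bar z_{10}\bigr],\\
\text{in }\dot z_7:&\quad -Cw\bigl[G_{10}(H_++H_-)\,z_{10}\bar z_7z_4+G_1H_+\,z_4^2\bar z_1\bigr].
\end{align*}
Insert (\ref{sigma}) and (\ref{idler}), use $H_++H_-=1$ and $\bar H_\pm=H_\mp$, and take real parts. With errors $O(\gamma^{-1})$ in the coefficients,
\begin{align*}
Q_4^+&=\frac{C^2}{\tau\gamma^2}\re\bigl[iw^2H_-G_1^2\,IJ-i|w|^2H_-^2G_{10}^2\,J^2\bigr]\\
&=\frac{C^2}{2\tau\gamma^2}\bigl[(1-\alpha^2-2\alpha)G_1^2\,IJ-(1+\alpha^2)G_{10}^2\,J^2\bigr],\\
Q_7^+&=\frac{C^2}{\tau\gamma^2}\re\bigl[iw^2H_+G_{10}^2\,IJ-i|w|^2H_+^2G_1^2\,I^2\bigr]\\
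&=\frac{C^2}{2\tau\gamma^2}\bigl[(\alpha^2-1-2\alpha)G_{10}^2\,IJ+(1+\alpha^2)G_1^2\,I^2\bigr].
\end{align*}
Thus $q^+=\dfrac{C^2}{2\tau\gamma^2}\,B(X,Y)+O(\gamma^{-1})$ on $S$, where
\[
B=(1+\alpha^2)\bigl(G_1^2X^2+\rho G_{10}^2Y^2\bigr)
+\bigl[(\alpha^2-1-2\alpha)G_{10}^2+\rho(\alpha^2-1+2\alpha)G_1^2\bigr]XY .
\]
In $B$ we may use the limiting values $\alpha=-\alpha_0$ and $\rho=\frac{33}{112}(3+\alpha_0)<2$.

Since $\alpha_0^2=29/165>3-2\sqrt2$, we have $\alpha^2-1-2\alpha=(1+\alpha_0)^2-2>0$. Also $\alpha^2-1+2\alpha\ge-\sqrt2\,(1+\alpha^2)$, because $(1-\alpha^2)^2+(2\alpha)^2=(1+\alpha^2)^2$. So, for $X,Y\ge0$,
\[
B\ge(1+\alpha^2)\bigl(G_1^2X^2-\sqrt2\,\rho\,G_1^2XY+\rho\,G_{10}^2Y^2\bigr).
\]
This form is positive definite when $\rho G_1^2<2G_{10}^2$. That inequality holds, because $\rho<2$ and
\[
\frac{G_{10}^2}{G_1^2}=\frac{245}{96}\Bigl(\frac{429}{560}\Bigr)^2>1 .
\]

Hence the minimum $q_1$ and the maximum $q_2$ of $q^+$ on $S$ are positive and of exact order $\gamma^{-2}$. By (\ref{qminus}), $|q^-|\le q_0$ on $S$, where $q_0$ is a positive constant times $\gamma^{-1}$. For small $\gamma$ we have $4q_0<q_1$ and $24q_0q_2<q_1^2$. Choose
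\[
\ell(S_4)=-q_1/2,\qquad \ell(S_7)=-2q_0 .
\]
Then $h^+\ge q_1/2$ and $h^-\le-q_0$ on $S$. Moreover,
\[
|h^-(S_4)|\,h^+(S_7)\ge\frac{q_1}4\cdot\frac{q_1}2>3q_0q_2\ge h^+(S_4)\,|h^-(S_7)| .
\]
This is (\ref{sign}), and the proof of Theorem \ref{main} is complete. \hfill$\Box$

\subsection{Five Mode Interaction}

We now turn to the cubic equations of \cite{lb} for the angular momenta $0,\pm1,\pm2$. Let $A_{jk}$ be the coefficient with which a mode of family $k$ saturates a mode of family $j$, and let $A_{jj}$ be the self-saturation. When all of these are positive, the criterion of \cite{lb} for a cycle $0\to2\to1\to0$, with suitable linear gains, is $M>1$. In terms of $B_{jk}=A_{jk}/\sqrt{A_{jj}A_{kk}}$,
\begin{equation}\label{Mdef}
M=\min\Bigl(B_{02},\frac1{B_{20}}\Bigr)\,\min\Bigl(B_{21},\frac1{B_{12}}\Bigr)\,\min\Bigl(B_{10},\frac1{B_{01}}\Bigr).
\end{equation}

As in \cite{lb}, we use the empty cavity modes and put the pump profile into the overlaps, $G_{jk}=\int K(r)|u_j|^2|u_k|^2$. We take the uniform field limit and let $\gamma\to0$ with mode spacing $x\gamma$. Up to a common positive factor, the coefficients are then, as in (\ref{A}),
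\begin{equation}\label{Afive}
A_{jj}=G_{jj},\qquad A_{jk}=G_{jk}\Bigl(1+\re\frac{1+i\alpha}{1-i(j-k)x}\Bigr)\quad(j\ne k).
\end{equation}
The formulas of \cite{lb} reduce to the same family, with $\alpha$ the detuning in units of the polarization decay rate and the opposite sign convention for $x$.

\begin{proposition}\label{five}
Let the coefficients be given by (\ref{Afive}), and let $b\ge0$.
\begin{enumerate}
\item[(a)] If $K(r)\propto e^{-br^2}$, then $M<1$ for all $\alpha$ and $x$ for which the coefficients are positive.
\item[(b)] If $K(r)\propto r^4e^{-br^2}$ and $x=-\alpha=\sqrt2$, then the coefficients are positive and $M=6/5$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $g_{jk}=G_{jk}/\sqrt{G_{jj}G_{kk}}$. For $K\propto r^{2m}e^{-br^2}$ the Gamma integral gives
\[
g_{01}^2=\frac{m+1}{m+2},\qquad g_{12}^2=\frac{m+3}{m+4},\qquad g_{02}^2=\frac{(m+1)(m+2)}{(m+3)(m+4)} .
\]
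With $v=x^2$ and $y=-\alpha x$, set
\[
U_\pm=\frac{2+v\pm y}{1+v},\qquad Z_\pm=\frac{2+4v\pm2y}{1+4v}.
\]
Then
\[
\begin{array}{lll}
B_{10}=g_{01}U_+,\quad& B_{21}=g_{12}U_+,\quad& B_{20}=g_{02}Z_+,\\
B_{01}=g_{01}U_-,& B_{12}=g_{12}U_-,& B_{02}=g_{02}Z_- .
\end{array}
\]

(a) Here $m=0$, so $g_{01}g_{12}g_{02}=1/4$ and $g_{02}/(g_{01}g_{12})=2/3$. The inequality of the means gives $(2+4v-2y)(2+v+y)^2\le(2+2v)^3$. Hence
\[
M\le\tfrac14Z_-U_+^2\le\frac{2(1+v)}{1+4v},
\]
which is less than $1$ for $v>1/2$. For $v\le1/2$, put $T=1+2v-y$, which is positive because $Z_->0$. Using $(T+1-v)^2\ge4T(1-v)$ and $(1+4v)(1-v)\ge1+v$, we get
\[
M\le\frac{2Z_-}{3U_-^2}=\frac{4T(1+v)^2}{3(1+4v)(T+1-v)^2}\le\frac{1+v}{3}<1 .
\]

(b) Here $m=2$ and $v=y=2$. So $g_{01}^2=3/4$, $g_{12}^2=5/6$, $g_{02}^2=2/5$, and
\[
U_+=2,\qquad U_-=Z_-=\tfrac23,\qquad Z_+=\tfrac{14}9 .
\]
Then $B_{02}B_{20}=56/135<1$, $B_{21}B_{12}=10/9>1$ and $B_{10}B_{01}=1$. Therefore
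\[
M=\frac{B_{02}B_{10}}{B_{12}}=\frac{2g_{02}g_{01}}{g_{12}}=\frac65 .\qedhere
\]
\end{proof}

Part (a) proves, in this limit, the bound found numerically in \cite{lb}. Part (b) shows that the bound depends on the pump profile. By continuity, $M>1$ persists for small $\gamma>0$.

Unlike Theorem \ref{main}, this proposition concerns only the truncated equations of \cite{lb}. In the full system the monomial $z_1^2\bar z_0$ drives $z_2$, so the plane of $(z_0,z_1)$ is not invariant. The angular momenta $4$ and $7$ were chosen so that symmetry rules out such a forcing of the active modes.

\section{Conclusions and discussion}

A cylindrically symmetric class B laser can have a robust, attracting heteroclinic cycle with no nonlinear element besides its two-level medium. Four supercritical modes are enough, and three are not. Near the cycle, the output passes through ring-shaped beams of topological charges $4,7,-4,-7$, and stays longer in each at every turn. The cubic analysis of \cite{lb} remains correct, but the five mode minimum and the need for a nonlinear device do not carry over to the Maxwell--Bloch equations.

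The construction uses a detuned cavity in which the beat frequency of the two families equals the decay rate of the inversion. For $\kappa\ll1$ the detuning is about $0.42$ in units of the polarization decay rate. The cavity must also distinguish co-rotating from counter-rotating pairs. Diffusion does so by erasing the finer of the two inversion gratings faster. Without diffusion, the distinction comes from four-wave mixing, which is nearly resonant only for the co-rotating pair.

The theorem is an existence result close to threshold. It requires mode-selective linear losses, and we have not estimated $\gamma_0$, $d_0$ or the admissible $\varepsilon$. The range of $\lambda_7/\lambda_4$ that the proof provides has width of order $d$ with diffusion, and of order $\varepsilon$ without it. The diffusive case also allows all the inactive modes to be strongly damped, so it is the better candidate for an experiment. How far the cycle extends above threshold remains open.

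\end{document}
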